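\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{natbib}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}

\title{\bf A Short Proof of the Characterization \\ of Maximum Nash Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suksompong showed that among additive welfarist rules for indivisible goods, only maximum Nash welfare guarantees envy-freeness up to one good.
We give a short proof of this theorem, which consists of moving one good and taking one limit.
A variant of the proof dispenses with differentiability and even continuity.
\end{abstract}

\section{Introduction} \label{sec:intro}

A classical way to divide resources among agents with differing preferences is to maximize a measure of collective welfare \citep{Moulin03}.
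An \emph{additive welfarist rule} does so by applying an increasing function~$f$ to each agent's utility and maximizing the sum of the resulting values.
The choice $f(x) = \ln x$ gives the \emph{maximum Nash welfare (MNW)} rule.
For indivisible goods and additive utilities, \citet{CaragiannisKuMo19} proved that MNW guarantees \emph{envy-freeness up to one good (EF1)}.\footnote{If no allocation gives positive utility to all agents, ties must be broken suitably. Such profiles play no role here.}
\citet{Suksompong23} then showed that no other additive welfarist rule does, even for two agents.

Why does EF1 force the logarithm?
The four proofs that we know of all answer this question through a functional equation.
\citet{Suksompong23} uses a profile with one perturbed good to show by contradiction that $f((k+1)x) - f(kx)$ is independent of~$x$ for each positive integer~$k$, and solves these equations in a separate lemma.
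\citet{YuenSu23} adapt this profile to welfare functions that need not be additive.
\citet{CelineSuYu24} work with identical goods instead: they obtain an inequality from the transfer of one good, and recover Suksompong's equations from it through a series of lemmas.
Most recently, \citet{CelineSuTe26} use identical goods to handle non-additive welfare together with relaxations of EF1.
Specialized to our setting, their proof compounds many small transfers and passes to a limit to show that $f(x)+f(y)$ depends only on~$xy$, after which Cauchy's logarithmic equation remains to be solved.

In this note, we show that Suksompong's theorem needs no functional equation, perturbation, or auxiliary lemma.
We start from the one-good inequality of \citet[Lemma~3.2]{CelineSuYu24}, which we rederive, with utilities scaled as by \citet{CelineSuTe26}.
Our observation is that under this scaling, the inequality compares two difference quotients of~$f$.
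Its limit is $xf'(x)\le yf'(y)$ for all $x,y>0$, and this determines~$f$.\footnote{Showing that $xf'(x)$ is constant is also the last step of Suksompong's lemma. Our argument can be seen as a discrete form of the first-order reasoning used to characterize Nash welfare for divisible resources; see \citet[Sec.~4.5]{SegalhaleviSz19} and \citet[App.~A]{BeiLuSu22}.}
We then show that the same inequality quickly yields the characterization for an arbitrary increasing~$f$.
We do not address non-additive welfare or relaxations of EF1.

\section{Preliminaries} \label{sec:prelim}

A \emph{profile} specifies a set $N = \{1,\dots,n\}$ of agents, a finite set~$G$ of goods, and a utility $u_i(g)\ge 0$ for every $i\in N$ and $g\in G$.
Utilities are additive, so a bundle $S\subseteq G$ is worth $u_i(S) = \sum_{g\in S}u_i(g)$ to agent~$i$.
An \emph{allocation} $A = (A_1,\dots,A_n)$ partitions~$G$ into possibly empty bundles, with $A_i$ going to agent~$i$.
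It is \emph{EF1} if, whenever $i,j\in N$ and $A_j\ne\emptyset$, some $g\in A_j$ satisfies $u_i(A_i)\ge u_i(A_j\setminus\{g\})$.
Following \citet{CelineSuYu24}, we call a profile \emph{positive-admitting} if some allocation gives all agents positive utility.

Throughout, $f\colon[0,\infty)\to[-\infty,\infty)$ is an increasing function, where ``increasing'' is meant strictly; in particular, $f$ is finite on $(0,\infty)$.
An \emph{additive welfarist rule with function~$f$} returns, for each profile, an allocation~$A$ whose \emph{welfare} $\sum_{i\in N}f(u_i(A_i))$ is largest.
We assume nothing about how it breaks ties.
With the convention $\ln 0 = -\infty$, every function $a\ln x+b$ with $a>0$ and $b\in\mathbb{R}$ defines MNW.

\section{The Result} \label{sec:result}

We begin with the characterization under its original hypotheses.

\begin{theorem}[\citealp{Suksompong23}]
\label{thm:main}
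Let $f$ be increasing on $[0,\infty)$ and differentiable on $(0,\infty)$.
If an additive welfarist rule with function~$f$ returns an EF1 allocation on all positive-admitting profiles with two agents, then there are $a>0$ and $b\in\mathbb{R}$ with $f(x) = a\ln x+b$ for every $x\ge 0$.
\end{theorem}

\begin{proof}
Fix $x,y>0$.
For an integer $k\ge 2$, consider the positive-admitting profile with $2k$ goods, each worth $x/k$ to agent~$1$ and $y/k$ to agent~$2$.
An agent with fewer than $k$ goods would have at least two goods fewer than the other, violating EF1.
The rule therefore gives $k$ goods to each agent, and the maximum welfare is $f(x)+f(y)$.
Moving one good from agent~$2$ to agent~$1$ cannot raise the welfare, so
\begin{equation}
\label{eq:transfer}
f\left(x+\frac{x}{k}\right) - f(x) \;\le\; f(y) - f\left(y-\frac{y}{k}\right). \tag{$*$}
\end{equation}
Multiplying by~$k$ and letting $k\to\infty$ gives
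\[
xf'(x)\le yf'(y).
\]
Since $x$ and $y$ are arbitrary, $xf'(x)$ equals a constant~$a$, and hence $f(x) = a\ln x+b$ on $(0,\infty)$ for some $b\in\mathbb{R}$.
As $f$ is increasing, we have $a>0$ and $f(0)\le\inf_{x>0}f(x) = -\infty$.
\end{proof}

This completes the proof of Suksompong's theorem.
Differentiability was used only after \eqref{eq:transfer}, and we can avoid it altogether by comparing chords rather than tangents.\footnote{The characterizations in the four papers discussed in \Cref{sec:intro} are stated for functions that are at least continuous on positive utilities, although \citet[Lemmas~3.2 and~3.3]{CelineSuYu24} reach their functional equations without this assumption. Chaining steps of ratio close to~$1$, as we do below, also appears in Lemma~1 of \citet{CelineSuTe26}.}

\begin{theorem}
\label{thm:general}
\Cref{thm:main} holds without the assumption that $f$ is differentiable.
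\end{theorem}

\begin{proof}
Let $F(t) := f(e^t)$, an increasing real-valued function on~$\mathbb{R}$.
For $k\ge 2$, let $p_k := \ln(1+1/k)$ and $q_k := -\ln(1-1/k)$.
Substituting $x = e^s$ and $y = e^{t+q_k}$ in \eqref{eq:transfer} gives $F(s+p_k)-F(s)\le F(t+q_k)-F(t)$ for all $s,t\in\mathbb{R}$.
In words, $F$ gains no more over any interval of length~$p_k$ than over any interval of length~$q_k$.

Take any two intervals $[s,s+\alpha]$ and $[t,t+\beta]$ with $\alpha,\beta>0$, and let $k$ be large enough that $q_k\le\beta$.
The first is covered by $\lceil\alpha/p_k\rceil$ consecutive intervals of length~$p_k$, while the second contains $\lfloor\beta/q_k\rfloor$ consecutive intervals of length~$q_k$.
The average gain of~$F$ over the former family is at most its average gain over the latter.
Since $F$ is increasing, this implies
\[
\frac{F(s+\alpha)-F(s)}{\lceil\alpha/p_k\rceil} \;\le\; \frac{F(t+\beta)-F(t)}{\lfloor\beta/q_k\rfloor}.
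\]
Multiply by~$k$ and let $k\to\infty$.
Because $kp_k\to 1$ and $kq_k\to 1$, we obtain
\[
\frac{F(s+\alpha)-F(s)}{\alpha} \;\le\; \frac{F(t+\beta)-F(t)}{\beta}.
\]
The two intervals were arbitrary, so all chords of~$F$ have the same slope $a>0$.
Thus $f(x) = F(\ln x) = a\ln x+F(0)$ for $x>0$, and $f(0) = -\infty$ as before.
\end{proof}

Both proofs apply to any fixed number $n\ge 3$ of agents as well.
Take $nk$ goods, each worth $x/k$ to agent~$1$, $y/k$ to agent~$2$, and $1/k$ to every other agent.
Unless all bundles have size~$k$, one has size at most $k-1$ and another at least $k+1$, which violates EF1.
Moving a good from agent~$2$ to agent~$1$ leaves the other agents' (finite) terms in the welfare unchanged, so \eqref{eq:transfer} holds again.

\begin{thebibliography}{8}

\bibitem[Bei et~al.(2022)]{BeiLuSu22}
Xiaohui Bei, Xinhang Lu, and Warut Suksompong.
\newblock Truthful cake sharing.
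\newblock In \emph{Proceedings of the 36th AAAI Conference on Artificial Intelligence}, 2022.
\newblock Extended version: arXiv:2112.05632.

\bibitem[Caragiannis et~al.(2019)]{CaragiannisKuMo19}
Ioannis Caragiannis, David Kurokawa, Herv\'{e} Moulin, Ariel~D. Procaccia, Nisarg Shah, and Junxing Wang.
\newblock The unreasonable fairness of maximum Nash welfare.
\newblock \emph{ACM Transactions on Economics and Computation}, 7(3):12:1--12:32, 2019.

\bibitem[Celine et~al.(2024)]{CelineSuYu24}
Karen~Frilya Celine, Warut Suksompong, and Sheung~Man Yuen.
\newblock On the fairness of additive welfarist rules.
\newblock arXiv:2412.15472, 2024.

\bibitem[Celine et~al.(2026)]{CelineSuTe26}
Karen~Frilya Celine, Warut Suksompong, and Nicholas Teh.
\newblock Characterizing maximum Nash welfare: Envy-freeness and proportionality.
\newblock arXiv:2610.36712, 2026.

\bibitem[Moulin(2003)]{Moulin03}
Herv\'{e} Moulin.
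\newblock \emph{Fair Division and Collective Welfare}.
\newblock MIT Press, 2003.

\bibitem[Segal-Halevi and Sziklai(2019)]{SegalhaleviSz19}
Erel Segal-Halevi and Bal\'{a}zs Sziklai.
\newblock Monotonicity and competitive equilibrium in cake-cutting.
\newblock \emph{Economic Theory}, 68(2):363--401, 2019.

\bibitem[Suksompong(2023)]{Suksompong23}
Warut Suksompong.
\newblock A characterization of maximum Nash welfare for indivisible goods.
\newblock \emph{Economics Letters}, 222:110956, 2023.
\newblock arXiv:2212.04203.

\bibitem[Yuen and Suksompong(2023)]{YuenSu23}
Sheung~Man Yuen and Warut Suksompong.
\newblock Extending the characterization of maximum Nash welfare.
\newblock \emph{Economics Letters}, 224:111030, 2023.
\newblock arXiv:2301.03798.

\end{thebibliography}

\end{document}
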